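# Short proofs of the submetry, geodesic and curvature theorems for Z-Gromov–Wasserstein spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Mémoli, Needham and Nishino proved that the Lebesgue, Gromov–Wasserstein and Wasserstein spaces over a Polish metric space form a chain of submetries. We derive both submetries from one elementary lemma on step functions. We then give short, complete proofs of their other two main theorems, which describe the geodesics and the Alexandrov curvature bounds of these spaces.

## 1. Introduction

### Setting

Fix a complete separable metric space $(Z,d)$ and $1\le p<\infty$. Probability spaces are Polish, maps are Borel, and "m.p." means measure-preserving. The interval $I=[0,1]$ carries Lebesgue measure $\lambda$. We consider three spaces.

- $\mathcal L=L_p(I^2,Z)$. Here $L_p(\Omega,Z)$ is the space of $p$-integrable maps $\Omega\to Z$, modulo a.e. equality, with the metric $D(f,g)=\|d(f,g)\|_p$.
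- $\mathcal M$ is the space of *networks* $X=(X,\omega_X,\mu_X)$, where $(X,\mu_X)$ is a probability space and $\omega_X\in L_p(X^2,Z)$. The distance is
$$G(X,Y)=\inf_\pi\big\|d\big(\omega_X(x,x'),\omega_Y(y,y')\big)\big\|_{L^p(\pi\otimes\pi)},$$
where $\pi$ ranges over couplings of $\mu_X$ and $\mu_Y$. Networks at distance zero are identified.
- $\mathcal P$ is the $p$-Wasserstein space over $Z$, with metric $W$.

In [1] the three distances carry a common factor $\frac12$, which affects none of the statements. Define
$$Qf=[I,f,\lambda],\qquad E[X]=(\omega_X)_*(\mu_X\otimes\mu_X),\qquad \iota\nu=[Z,\mathrm{proj}_1,\nu].$$
A map $F$ is a *submetry* if $F(B(x,r))=B(Fx,r)$ for all open balls. Geodesics are minimizing and have constant speed.

### The theorems

The following are Theorems 1, 2 and 3 of Bauer, Mémoli, Needham and Nishino [1].

**Theorem A.** *The maps $Q:\mathcal L\to\mathcal M$ and $E:\mathcal M\to\mathcal P$ are submetries. The map $\iota$ is an isometric embedding, and $E\iota=\mathrm{id}$.*

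**Theorem B.**

1. *For $p>1$, if one of $Z,\mathcal L,\mathcal M,\mathcal P$ is geodesic, then all are.*
2. *For $p>1$, every geodesic from $[X]$ to $[Y]$ in $\mathcal M$ has the form $[X\times Y\times I,\omega_t,\pi\otimes\lambda]$. Here $\pi$ is an optimal coupling, and for almost every pair of points, $t\mapsto\omega_t((x,y,u),(x',y',u'))$ is a geodesic from $\omega_X(x,x')$ to $\omega_Y(y,y')$.*
3. *For $p=1$, the spaces $\mathcal L,\mathcal M,\mathcal P$ are always geodesic.*

**Theorem C.** *Let $Z$ be geodesic with at least two points.*

1. *For $p\ne2$, none of $\mathcal L,\mathcal M,\mathcal P$ has a lower or an upper Alexandrov curvature bound.*
2. *For $p=2$, the best lower bound of each of them is $0$ if $Z$ is $\mathrm{CBB}(0)$, and $-\infty$ otherwise.*
3. *For $p=2$, the best upper bound is $0$ for $\mathcal L$ if $Z$ is $\mathrm{CAT}(0)$, and $0$ for $\mathcal P$ if $Z$ is isometric to an interval. In all other cases, and always for $\mathcal M$, it is $+\infty$.*

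By (F1) below, $\mathcal L$ is isometric to $L_p(\Omega,Z)$ for every atomless $\Omega$. So Theorems B and C cover these spaces too.

### Previous work

The space $\mathcal M$ was introduced in [2]. That paper proves its metric properties, the existence of optimal couplings, and its description as a quotient of $\mathcal L$. It also shows that $\iota$ is isometric and that $\mathcal M$ is geodesic when $Z$ is.

Sturm treated geodesics and nonnegative curvature for the classical Gromov–Wasserstein space [3], and lower curvature bounds for $\mathcal P$ when $p=2$ [4]. Sérieys [5] describes geodesics and curvature in $L_p(\Omega,Z)$. Upper bounds for $\mathcal P$ were studied in [6, 7, 8]. To my knowledge, [1] contains the only proofs of Theorems A–C in full.

### What is new

The contribution is a simplification of the proofs. No result of [1]–[8] is assumed.

- **Theorem A.** For $Q$, the proof in [1] uses the quotient description, optimal couplings, weak continuity of the distortion, and approximation of couplings by automorphisms. For $E$, it uses a separate construction involving disintegration, randomization and synchronized couplings. We need none of these. Lemma 1 with two variables shows that $Q$ is a submetry. With one variable it shows that $EQ$ is a submetry. The claim for $E$ then follows formally.
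- **Theorem B.** One weak limit on a compact cube replaces the gluing, diagonalization and projective limit of [1]. It also gives more: every Lipschitz curve in $\mathcal M$ lifts with the same constant, for all $p\ge1$. In [1], geodesics are lifted for $p>1$.
- **Theorem C.** Every obstruction is a four-point configuration that occurs at arbitrarily small scales. This removes the ultratangent spaces, the symmetric products, the separate case of the circle, and the reliance on the curvature theorems of [4] and [8].

Several ideas are borrowed. Step-function approximation and compactness of couplings are standard for graphons [9, §6]. The one-variable case of Lemma 1 is the familiar Lions lift of measures to random variables. Curves of real graphons are studied through curves of kernels in [10]. After Lemma 3, the proof of Theorem B is a condensed version of arguments in [1, 3]. Shrinking a configuration by giving it small mass goes back to [4], and equidistant points are used to obstruct upper bounds in [8].

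## 2. Standard facts

For $f:X^k\to Z$ and $\alpha:\Omega\to X$, write $f^\alpha(w_1,\dots,w_k)=f(\alpha w_1,\dots,\alpha w_k)$. If $\alpha$ is m.p., then $f\mapsto f^\alpha$ preserves $D$. It also preserves the class of a network, as the coupling $\mathrm{law}(\mathrm{id},\alpha)$ shows.

**(F1)** An atomless standard Borel probability space is isomorphic to $I$ [11, 17.41]. It therefore has an m.p. map to any Polish probability space [12, Lemma 3.22]. After normalization, this applies to any Borel subset of positive measure.

**(F2)** Step functions are dense in $L_p(X^k,Z)$. A *step function* is constant on the boxes $A_{i_1}\times\dots\times A_{i_k}$ of a finite Borel partition $(A_i)$ of $X$. For $X=I$, the cells $A_i$ may be taken to be intervals.

To see this, round $f$ to the nearest of the first $n$ points of a dense sequence in $Z$, and use dominated convergence. Then approximate the finitely many level sets in measure by finite unions of boxes.

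**(F3)** The space $\mathcal L$ is complete, by the usual Riesz–Fischer argument. The image of a complete space under a submetry is complete, because a sequence with summable steps lifts to such a sequence. A complete space in which every pair of points has a midpoint is geodesic [13, Theorem 2.4.16].

Theorem A uses only (F1) and (F2).

## 3. The submetries

**Lemma 1.** *Let $X,Y$ be probability spaces, $f\in L_p(X^k,Z)$ and $g\in L_p(Y^k,Z)$. Let $\Omega$ be atomless, and fix any m.p. map $\alpha:\Omega\to X$. Then*
$$\inf_\pi\|d(f,g)\|_{L^p(\pi^{\otimes k})}=\inf_\beta D(f^\alpha,g^\beta),$$
*where $\pi$ ranges over couplings of $X$ and $Y$, and $\beta$ over m.p. maps $\Omega\to Y$.*

*Proof.* For "$\le$", take $\pi=\mathrm{law}(\alpha,\beta)$.

Conversely, fix $\pi$ and $\varepsilon>0$. Choose a step function $h$, with cells $A_i$, such that $D(f,h)\le\varepsilon$. The set $\alpha^{-1}(A_i)$ has the same mass as the measure $\pi(A_i\times\cdot)$ on $Y$. By (F1), define $\beta$ on this set so that it pushes the restricted measure to $\pi(A_i\times\cdot)$. If the mass is zero, take $\beta$ constant there. Summing over $i$ shows that $\beta$ is m.p.

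By construction, the pair (cell containing $\alpha$, $\beta$) has the same law as the pair (cell containing $x$, $y$) under $\pi$. Since $h$ depends only on the cells,
$$D(f^\alpha,g^\beta)\le\varepsilon+D(h^\alpha,g^\beta)=\varepsilon+\|d(h,g)\|_{L^p(\pi^{\otimes k})}\le2\varepsilon+\|d(f,g)\|_{L^p(\pi^{\otimes k})}.\qquad\square$$

### Proof of Theorem A

Take $k=2$ and $\Omega=I$. For every m.p. $\alpha:I\to X$, the lemma gives
$$G(X,Y)=\inf_\beta D(\omega_X^\alpha,\omega_Y^\beta).\tag{1}$$
Applying (1) twice gives the triangle inequality for $G$. The maps $\omega_X^\alpha$ and $\omega_Y^\beta$ have laws $EX$ and $EY$, so (1) also gives $W(EX,EY)\le G(X,Y)$. Thus $\mathcal M$ is a metric space and $E$ is well defined.

Taking $\alpha=\beta=\mathrm{id}$ shows that $Q$ is 1-Lipschitz. If $G(Qf,[Y])<r$, then (1) with $\alpha=\mathrm{id}$ gives a point $\omega_Y^\beta\in B(f,r)$, and its image is $[Y]$. So $Q$ is a submetry. In particular, it is onto.

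Next, $EQf$ is the law of $f:I^2\to Z$. Apply the lemma with $k=1$ and $\Omega=I^2$ to the identity functions on $(Z,EQf)$ and $(Z,\nu)$, taking $\alpha=f$. This gives
$$W(EQf,\nu)=\inf\{D(f,g):EQg=\nu\}.$$
So $EQ$ is a submetry. Hence
$$E\big(B(Qf,r)\big)=EQ\big(B(f,r)\big)=B(EQf,r),$$
and $E$ is a submetry.

Finally, for the kernel $\mathrm{proj}_1$, the integrand defining $G$ depends only on the first factor of $\pi\otimes\pi$. Thus $G(\iota\nu,\iota\nu')=W(\nu,\nu')$. The identity $E\iota\nu=\nu$ is immediate. $\square$

## 4. Geodesics

**Lemma 2.** *Let $(f_t)_{t\in T}$ be a countable family in $\mathcal L$, and let $\alpha_t^n:I\to I$ be m.p. for $t\in T$ and $n\ge1$. There are m.p. maps $\alpha_t$ and a subsequence along which*
$$D\big(f_s^{\alpha_s^n},f_t^{\alpha_t^n}\big)\to D\big(f_s^{\alpha_s},f_t^{\alpha_t}\big)\qquad\text{for all }s,t\in T.$$

*Proof.* The cube $I^T$ is compact and metrizable, so the laws of $(\alpha^n_t)_{t\in T}$ converge weakly along a subsequence. By (F1), the limit is the law of some map $(\alpha_t)_{t\in T}:I\to I^T$. Its marginals are $\lambda$, so each $\alpha_t$ is m.p.

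Suppose first that $f_s,f_t$ are step functions on a common partition into intervals $A_i$. Then the $p$th power of the distance is a fixed quadratic polynomial in the numbers $\lambda\{\alpha_s^n\in A_i,\ \alpha_t^n\in A_j\}$. These converge to $\lambda\{\alpha_s\in A_i,\ \alpha_t\in A_j\}$, because the boundary of a rectangle is null for any law with marginals $\lambda$.

The general case follows from (F2). Moving $f_s$ and $f_t$ by at most $\varepsilon$ changes every distance in the statement by at most $2\varepsilon$. $\square$

Apply Lemma 2 to a minimizing sequence in (1). For any $f,g\in\mathcal L$ we obtain m.p. maps $\alpha,\beta:I\to I$ with
$$G(Qf,Qg)=D(f^\alpha,g^\beta).\tag{2}$$
In particular, $Qf=Qg$ exactly when $f^\alpha=g^\beta$ for some m.p. $\alpha,\beta$. This recovers the descriptions used in [1]: distance zero means weak isomorphism, and $Q$ is the quotient map for the semigroup of m.p. maps of $I$.

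**Lemma 3.** *Let $c:[0,1]\to\mathcal M$ be an $\ell$-Lipschitz curve from $[X]$ to $[Y]$. There is an $\ell$-Lipschitz curve $(g_t)$ in $\mathcal L$ with $Qg_t=c(t)$, such that $g_0=\omega_X^\alpha$ and $g_1=\omega_Y^\beta$ for some m.p. $\alpha,\beta$.*

*Proof.* Let $T$ be the set of dyadic rationals in $[0,1]$. Choose $f_t\in Q^{-1}(c(t))$ for $t\in T$, with $f_0,f_1$ pullbacks of $\omega_X,\omega_Y$.

For each $n$, use (1) to choose $\alpha_t^n$ successively for $t=0,2^{-n},\dots,1$, so that consecutive kernels $f_t^{\alpha_t^n}$ are within $(\ell+1/n)2^{-n}$ of each other. Put $\alpha^n_t=\mathrm{id}$ for the other $t$.

By the triangle inequality and Lemma 2, we get kernels $g_t=f_t^{\alpha_t}$ with $D(g_s,g_t)\le\ell|s-t|$ on $T$. Extend to $[0,1]$ by completeness. The identity $Qg_t=c(t)$ extends by continuity. $\square$

Since $Q$ is 1-Lipschitz, Lemma 3 lifts a geodesic to a geodesic of the same length.

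**Lemma 4.** *For $p>1$, every geodesic $(g_t)$ in $\mathcal L$ has representatives such that $t\mapsto g_t(w)$ is a geodesic in $Z$ for every $w\in I^2$.*

*Proof.* Put $h=d(g_0,g_1)$. For dyadic $s<t$, put $u=d(g_s,g_t)$ and $v=d(g_0,g_s)+d(g_t,g_1)$. Then
$$h\le u+v,\qquad\|u\|_p=(t-s)\|h\|_p,\qquad\|v\|_p\le(1-t+s)\|h\|_p.$$
So $h=u+v$ a.e., and equality holds in Minkowski's inequality. As $p>1$, this forces $u=(t-s)h$ a.e.

Outside one Borel null set, this holds for all dyadic $s<t$. There, completeness of $Z$ extends $t\mapsto g_t(w)$ from the dyadics to a geodesic. The extended values are Borel in $w$, and they represent $g_t$ by Fatou's lemma. On the null set use a fixed constant path. $\square$

### Proof of Theorem B

*Part 2.* Lift the geodesic by Lemma 3, and choose representatives by Lemma 4. The coupling $\pi=\mathrm{law}(\alpha,\beta)$ is optimal, because its cost is $D(g_0,g_1)=G(X,Y)$.

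It remains to change coordinates. The transfer theorem [12, Theorem 6.10] states that any random pair $(\xi,\eta)$ in Polish spaces has the law of $(\xi,H(\xi,U))$, for some Borel $H$ and an independent uniform variable $U$. Apply it to $\xi=(\alpha,\beta)$ and $\eta=\mathrm{id}_I$. We get an m.p. map
$$H:(X\times Y\times I,\ \pi\otimes\lambda)\to I$$
with $\alpha H(x,y,u)=x$ and $\beta H(x,y,u)=y$ a.e. The kernels $\omega_t=g_t^H$ have the required properties.

*Part 1.* We prove a cycle of implications.

- $Z\Rightarrow\mathcal L$. The set of triples $(a,b,m)$ with $m$ a midpoint of $a,b$ is closed and projects onto $Z^2$. By the Jankov–von Neumann theorem [11, 18.1], such a set has a universally measurable selection $m(a,b)$. A Borel version of $m(f,g)$ is then a midpoint of $f,g\in\mathcal L$. Apply (F3).
- $\mathcal L\Rightarrow\mathcal M$. Apply $Q$ to a geodesic joining the two kernels in (2).
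- $\mathcal M\Rightarrow\mathcal P$. Apply $E$ to a geodesic from $\iota\nu$ to $\iota\nu'$.
- $\mathcal P\Rightarrow Z$. A midpoint $\nu$ of $\delta_a,\delta_b$ satisfies
$$\int\big(d(a,z)^p+d(z,b)^p\big)\,d\nu(z)=2\big(d(a,b)/2\big)^p.$$
The integrand is at least the right-hand side, with equality only at midpoints of $a,b$. So a midpoint exists, and (F3) applies.

*Part 3.* Given $f,g\in\mathcal L$, choose $s$ with $\int_{[0,s]\times I}d(f,g)=\frac12D(f,g)$. The kernel equal to $g$ on $[0,s]\times I$ and to $f$ elsewhere is a midpoint. So $\mathcal L$ is geodesic. The implications $\mathcal L\Rightarrow\mathcal M\Rightarrow\mathcal P$ did not use $p>1$. $\square$

## 5. Curvature

Now let $Z$ be geodesic with at least two points. All three spaces are complete and geodesic, by (F3) and Theorem B. Write $|xy|$ for the distance in any space.

A *figure* is a quadruple $(z;x,m,y)$ in which $m$ is a midpoint of $x$ and $y$. Let $\mathrm{med}_K$ be the length of the median from $z$ in the comparison triangle for $zxy$ in the model plane of curvature $K$. The *defect* of the figure is
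$$\Delta=|zm|^2-\mathrm{med}_0^2=|zm|^2-\tfrac12|zx|^2-\tfrac12|zy|^2+\tfrac14|xy|^2.$$

We use the standard point-on-side form of curvature bounds for complete geodesic spaces [14, Theorems 8.14 and 9.14].

- $\mathrm{CBB}(K)$ implies $|zm|\ge\mathrm{med}_K$ for all sufficiently small figures. $\mathrm{CAT}(K)$ implies the reverse inequality.
- $\mathrm{CBB}(0)$ is equivalent to $\Delta\ge0$ for all figures. $\mathrm{CAT}(0)$ is equivalent to $\Delta\le0$ for all figures.

Say that a figure *recurs* in a space if the space contains copies of it scaled by arbitrarily small factors. A figure that recurs in $\mathcal P$ also recurs in $\mathcal M$, by means of $\iota$.

**Lemma 5.** *A recurring figure with $\Delta<0$ excludes every lower curvature bound. One with $\Delta>0$ excludes every upper bound. One with $\Delta=0$ and a nondegenerate triangle excludes positive lower bounds and negative upper bounds.*

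*Proof.* The $K$-comparison for the copy scaled by $\varepsilon$ is the $\varepsilon^2K$-comparison for the original. As $\varepsilon\to0$, we have $\mathrm{med}_{\varepsilon^2K}\to\mathrm{med}_0$. For a nondegenerate triangle, $\mathrm{med}_{\varepsilon^2K}-\mathrm{med}_0$ has the sign of $K$. $\square$

### Proof of Theorem C

Identify some segment of $Z$ with $[-2\eta,2\eta]$, where $\eta>0$.

**Step 1: the $\ell^p$ plane.** For $(s,t)\in[-\eta,\eta]^2$, take the kernel equal to $s-\eta$ on a fixed half of $I^2$ and to $t+\eta$ on the other half. Its law is $\frac12\delta_{s-\eta}+\frac12\delta_{t+\eta}$. Monotone matchings are optimal on a line, so both the kernels and their laws carry the metric $2^{-1/p}\|\cdot\|_p$. Hence every figure of $(\mathbb R^2,\|\cdot\|_p)$ recurs in all three spaces.

The figure $(v;-u,0,u)$ has defect
$$2-2^{2/p}\ \text{ for }u=(1,0),\ v=(0,1),\qquad -2(2-2^{2/p})\ \text{ for }u=(1,1),\ v=(1,-1).$$
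For $p\ne2$ these have opposite signs, which proves part 1.

From now on $p=2$. The first figure shows that none of the three spaces has a positive lower bound or a negative upper bound.

**Step 2: the bounds that hold.** By Lemma 4, the defect of a figure in $\mathcal L$ is an integral of defects of figures in $Z$. So $\mathcal L$ inherits each of $\mathrm{CBB}(0)$ and $\mathrm{CAT}(0)$ from $Z$.

Suppose $\mathcal L$ is $\mathrm{CBB}(0)$, and take a figure in $\mathcal M$. Lift a geodesic through $x,m,y$ by Lemma 3. By Theorem A, lift $z$ to within $|zm|+\varepsilon$ of the lift of $m$. Lifting does not decrease $|zx|$ or $|zy|$, so letting $\varepsilon\to0$ gives $\Delta\ge0$. Thus $\mathcal M$ is $\mathrm{CBB}(0)$, and so is $\mathcal P$, which embeds in it.

If $Z$ is an interval, quantile functions embed $\mathcal P$ isometrically in $L^2(I)$, where all defects vanish. So $\mathcal P$ is then $\mathrm{CAT}(0)$.

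It remains to exclude bounds in all other cases.

**Step 3: small masses.** Fix $o\in Z$ and $0<\tau\le\frac13$. Send $v\in Z$ to the kernel equal to $v$ on $[0,\tau]\times I$ and to $o$ elsewhere. This scales distances by $\sqrt\tau$, so every figure of $Z$ recurs in $\mathcal L$. By Lemma 5, this settles all remaining claims about $\mathcal L$.

The law of this kernel is $j(v)=(1-\tau)\delta_o+\tau\delta_v$. A coupling of $\nu$ with $j(v)$ selects a part of $\nu$ of mass $\tau$ to be sent to $v$ instead of $o$. So if $\nu$ is finitely supported and all its atoms have mass at least $\tau$, then
$$W(\nu,j(v))^2=\int|uo|^2\,d\nu(u)+\tau\min_{u\in\operatorname{supp}\nu}\big(|uv|^2-|uo|^2\big).\tag{3}$$
In particular,
$$W(j(u),j(v))^2=\tau\min\big(|uv|^2,\ |uo|^2+|ov|^2\big).$$
Call a segment *short* if its length is at most its distance from $o$. On the union of $\{o\}$ and a short segment, $j$ scales all distances by $\sqrt\tau$.

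Suppose $Z$ is not $\mathrm{CBB}(0)$. Take a figure $(o;x,m,y)$ with $\Delta<0$ and a unit-speed geodesic $\gamma$ through $x,m,y$. Put $\varphi(t)=|o\gamma_t|^2-t^2$. Then
$$\Delta(o;\gamma_{t-h},\gamma_t,\gamma_{t+h})=\varphi(t)-\tfrac12\varphi(t-h)-\tfrac12\varphi(t+h).$$
So $\varphi$ is not concave. It follows that $\gamma$ misses $o$, since otherwise $\varphi$ would be affine.

Concavity of a continuous function is a local property, so the displayed defect is negative for some pairs $(t,h)$ with $h$ arbitrarily small. For small $h$ the segment is short, and $j$ makes this figure recur in $\mathcal P$. Hence $\mathcal P$ and $\mathcal M$ have no lower bound. This proves part 2.

**Step 4: $\mathcal M$ has no upper bound.** For $0<\varepsilon\le\eta$, let $\sigma$ equal $\varepsilon$ on $[0,\frac12]$ and $-\varepsilon$ on $(\frac12,1]$. Put $f(x,y)=\sigma(x)$ and $g(x,y)=\sigma(y)$.

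In $L^2(I^2)$, the kernel $f$ is orthogonal to every $g^\beta$. So (1) gives $G(Qf,Qg)=\sqrt2\,\varepsilon=D(f,\pm g)$. Reflecting $I$ shows that $Q(-g)=Qg$. Hence both points
$$m_\pm=Q\big(\tfrac12(f\pm g)\big)$$
are midpoints of $Qf$ and $Qg$.

The kernel $f+g$ is symmetric, while every pullback of $f-g$ is antisymmetric. They are therefore orthogonal, and (1) gives $G(m_+,m_-)=\varepsilon$. All distances in the figure $(m_-;Qf,m_+,Qg)$ are proportional to $\varepsilon$, and its defect is $\varepsilon^2>0$. Lemma 5 applies.

**Step 5: if $\mathcal P$ has an upper bound, then $Z$ is an interval.** We first show:

> $(*)$ If $x\ne y$ and $|ox|=|oy|$, then $o$ is a midpoint of $x$ and $y$.

Let $\gamma:[-r,r]\to Z$ be a unit-speed geodesic from $x$ to $y$, and put $a=|ox|=|oy|\ge r$. Suppose $o\ne\gamma_0$, and choose $h>0$ so that $\gamma[-h,h]$ is short. For $\nu=(1-2\tau)\delta_o+\tau\delta_x+\tau\delta_y$, formula (3) gives
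$$W(\nu,j(\gamma_t))^2=\tau\big(a^2+(r-|t|)^2\big).$$
So all distances in the figure $(\nu;j(\gamma_{-h}),j(\gamma_0),j(\gamma_h))$ are proportional to $\sqrt\tau$, and its defect is $2\tau rh>0$. This contradicts Lemma 5 and proves $(*)$.

Berard [15] characterized intervals by the uniqueness of equidistant points. In our geodesic setting there is a direct argument.

*Every triple embeds in $\mathbb R$.* Label three distinct points so that $a=|uv|\le b=|uw|\le c=|vw|$. Take $u'$ on a geodesic from $w$ to $v$ with $|wu'|=b$. If $u'=u$, then $c=a+b$. Otherwise $(*)$ makes $w$ a midpoint of $u$ and $u'$, so
$$2b=|uu'|\le|uv|+|vu'|=a+c-b.$$
Then $c\ge3b-a\ge a+b$, and again $c=a+b$.

*The whole space embeds in $\mathbb R$.* Fix $x\ne y$ and put $\ell=|xy|$. Each $z$ has a real coordinate $\psi(z)$ with $|zx|=|\psi(z)|$ and $|zy|=|\psi(z)-\ell|$. It is continuous, since $\psi(z)=(|zx|^2-|zy|^2+\ell^2)/(2\ell)$.

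Suppose $|zw|\ne|\psi(z)-\psi(w)|$. The triples $\{x,z,w\}$ and $\{y,z,w\}$ embed in $\mathbb R$, so
$$|zw|=|\psi(z)+\psi(w)|=|\psi(z)+\psi(w)-2\ell|.$$
This forces $|zw|=\ell$. Thus $\psi$ preserves every distance other than $\ell$. It preserves that distance too, by continuity, as we may move $w$ slightly along a geodesic towards $z$.

So $Z$ is isometric to a connected subset of $\mathbb R$. This proves part 3. $\square$
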